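\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\hm}{hm}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{The Wiener sausage around a late point:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comets and Popov showed that Brownian motion on a large two-dimensional
torus, conditioned to miss a unit disk up to a multiple of the cover time,
looks like Brownian random interlacements near that disk. We give a short
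proof of their theorem which uses neither excursions nor conditioned
diffusions. The tail of a hitting time is bounded on both sides in terms of
the spatial mean and variance of the expected hitting time, and these two
numbers are found by optional stopping. This also gives the asymptotics of
the probability of the conditioning event.
\\[.3cm]\textbf{Keywords:} random interlacements, hitting time, late points,
logarithmic capacity, Temple's inequality.
\\[.3cm]\textbf{AMS 2020 subject classifications:}
Primary: 60J65; Secondary: 60J45, 60K35.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
\label{s_intro}

Sznitman's random interlacements~\cite{Szn10} are the local limit of the
trace of a random walk on a large torus of dimension $d\geq3$,
see~\cite{W08}; their Brownian version is constructed in~\cite{Szn13}. In
dimension two, recurrence makes the local limit trivial unless one
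conditions on a rare event. Comets, Popov and Vachkovskaia~\cite{CPV16}
found the limit for the walk conditioned to leave the origin unvisited, and
Rodriguez~\cite{R19} gave other constructions of it. The relevant times are
of the order of the cover time, for which we refer
to~\cite{DPRZ04,BK17,DRZ26}.

Comets and Popov~\cite{CP20} then introduced the two-dimensional Brownian
random interlacements, and proved that they describe the Wiener sausage on
the torus around a late point (Theorem~\ref{t_torus} below). Their proof is
the only one known to us. It cuts the conditioned process, a
time-inhomogeneous diffusion, into excursions across an annulus, and counts
them with a concentration estimate from~\cite{BK17}. A regularity estimate
for the survival probability then allows each excursion to be compared with
one of a planar Brownian motion conditioned never to hit the disk. Several
of these steps are adapted from the longer argument in~\cite{CPV16}.
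\medskip

In this paper we compute the numerator and the denominator of the
conditional probability separately. Both are polynomially small, so a
relative error $o(1)$ is needed, and two short lemmas provide it. Apart from
textbook properties of Brownian motion, the only result we quote is the
eigenfunction expansion of the killed process.

The plan of approximating a hitting time by an exponential variable and then
computing its mean is that of Windisch~\cite{W08} for $d\geq3$. He uses the
inequalities of Aldous and Brown~\cite{AB92}, which are not precise enough
here (see Remark~\ref{r_AB}). For finite reversible chains, Berestycki,
Hermon and Teyssier~\cite{BHT26} have recently refined those inequalities,
and on the discrete two-dimensional torus their error has the same order as
ours. This is the closest precedent for Lemma~\ref{l_tail}. Like
\cite{AB92,BHT26}, we write the hitting time as a mixture of exponentials,
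and like~\cite{BHT26} we bound the second eigenvalue by interlacing. We then
finish with Chebyshev's inequality and the classical eigenvalue bound of
Temple and Kato~\cite{T28,K49}.

The use of the Green function in Lemma~\ref{l_mean} is also a known idea;
see e.g.~\cite{DPRZ04,NTTT22} for hitting times of small disks. Expansions of
the principal eigenvalue in terms of the logarithmic capacity of a small
hole are derived by asymptotic matching for periodic domains
in~\cite{PIW21}, and proved for regular holes in bounded domains
in~\cite{ABLM21}. We do not rely on any of these results.

\section{Definitions and results}
\label{s_results}

\subsection{Harmonic measure and capacity}

We keep the normalizations of~\cite{CP20}. Write $\B(r)$ for the closed disk
of radius~$r$ about the origin, $W$ for standard planar Brownian motion, and
$\tau(A)$ for its entrance time in~$A$. Optional stopping for $\ln\|W_t\|$
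gives
\begin{equation}
\label{annulus}
 \IP_z\big[\tau(\partial\B(b))<\tau(\B(1))\big]=\frac{\ln\|z\|}{\ln b},
 \qquad 1<\|z\|<b.
\end{equation}
Let $A$ be compact, with $\B(1)\subset A$. Its harmonic measure $\hm_A$ is
the limit, as $\|z\|\to\infty$, of the law of $W_{\tau(A)}$ under~$\IP_z$
(see \cite[Theorem~3.46]{MP10}). Its capacity is
\begin{equation}
\label{df_cap}
 \capa(A):=\frac2\pi\int\ln\|y\|\,d\hm_A(y)
 =\frac2\pi\lim_{\|z\|\to\infty}\IE_z\ln\|W_{\tau(A)}\|,
\end{equation}
the second equality holding because $\ln\|y\|$ is bounded and continuous
on~$\partial A$. In particular, $\capa(\B(1))=0$.

\subsection{Main results}

Let $X$ be Brownian motion on $\R^2/n\Z^2$ with a uniform starting point,
let $\X^{(n)}_t=\{X_s:s\leq t\}$, and let $\Upsilon_n$ be the projection
of~$\R^2$ onto this torus. Put
\[
 t_\alpha=\frac{2\alpha}{\pi}n^2\ln^2n .
\]

\begin{theo}[Comets and Popov {\cite[Theorem~2.14]{CP20}}]
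\label{t_torus}
For every $\alpha>0$ and every compact $A\subset\R^2$ containing~$\B(1)$,
\[
 \lim_{n\to\infty}\IP\big[\Upsilon_nA\cap\X^{(n)}_{t_\alpha}=\emptyset
 \;\big|\;\Upsilon_n\B(1)\cap\X^{(n)}_{t_\alpha}=\emptyset\big]
 =\exp\big(-\pi\alpha\capa(A)\big).
\]
\end{theo}

The right-hand side is the probability that the Brownian random
interlacements at level~$\alpha$ miss~$A$, see
\cite[Proposition~2.10]{CP20}. This explains the meaning of the theorem, but
plays no part in the proof. We obtain Theorem~\ref{t_torus} from the
following stronger statement.

\begin{theo}
\label{t_sharp}
There is an absolute constant $\kappa>0$ such that, for all $\alpha$ and~$A$
as above,
\[
 \IP\big[\Upsilon_nA\cap\X^{(n)}_{t_\alpha}=\emptyset\big]
 =(1+o(1))\,(\kappa n)^{-2\alpha}\exp\big(-\pi\alpha\capa(A)\big)
 \qquad\text{as }n\to\infty .
\]
\end{theo}

\section{Auxiliary facts}
\label{s_aux}

From now on we work on the unit torus $\TT=\R^2/\Z^2$, identified with
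$[-\frac12,\frac12)^2$. Integrals without further indication are over~$\TT$,
with respect to Lebesgue measure. Let $Y$ be Brownian motion on~$\TT$,
started at~$x$ under~$\IP_x$ and uniformly under~$\IP$. For closed
$K\subset\TT$, set $T(K)=\inf\{t\geq0:Y_t\in K\}$.

We need the Green function of the torus. Its existence is classical, and the
construction is recalled in the Appendix.

\begin{prop}
\label{p_green}
There is a smooth function $g$ on $\TT\setminus\{0\}$ such that
$\frac12\Delta g=-1$, and $g(x)=\frac1\pi\ln\|x\|+o(1)$ as $x\to0$. In
particular, $g\in L^2(\TT)$.
\end{prop}

\subsection{On the tail of a hitting time}

Let $K\neq\TT$ be closed with nonempty interior, and let $D=\TT\setminus K$.
The process~$Y$ killed at~$T(K)$ is symmetric, with Dirichlet form
$\frac12\int\|\nabla u\|^2$ on the closure $H^1_0(D)$ of $C_c^\infty(D)$
in~$H^1(\TT)$. This holds for any open~$D$, with no assumption of regularity
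or connectedness \cite[Section~4.4]{FOT11}. As $H^1(\TT)$ embeds compactly
in~$L^2(\TT)$, there are an orthonormal basis $(\varphi_k)$ of~$L^2(D)$,
contained in $H^1_0(D)$, and numbers $\lambda_1\leq\lambda_2\leq\cdots$ such
that
\begin{equation}
\label{spectral}
 \frac12\int\nabla\varphi_j\cdot\nabla\varphi_k=\lambda_k\delta_{jk},
 \qquad
 \IP_x[T(K)>t]=\sum_{k\geq1}c_ke^{-\lambda_kt}\varphi_k(x)
 \quad\text{in }L^2,
\end{equation}
where $c_k=\int\varphi_k$. Here $\lambda_1>0$, since $\varphi_1$ vanishes on
a disk and so is not constant.

\begin{lem}
\label{l_tail}
Let $f(x)=\IE_xT(K)$, $m=\int f$ and $v=\int(f-m)^2$. If $m>1$, then for all
$t>0$
\[
 \Big(1-\frac{v}{(m-1)^2}\Big)e^{-t/m}\leq\IP[T(K)>t]\leq e^{-t/m'},
 \qquad\text{where } m'=m+\frac{v}{m-1}.
\]
\end{lem}

\begin{proof}
By Parseval's identity, $\sum_kc_k^2=|D|\leq1$. Let $\Theta$ be a random
variable with law $\sum_kc_k^2\delta_{1/\lambda_k}+(1-|D|)\delta_0$.
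Integrating the expansion in~\eqref{spectral} over~$t$ gives
$f=\sum_kc_k\lambda_k^{-1}\varphi_k$ in~$L^2$, whence $\int f=\IE\Theta$ and
$\int f^2=\IE\Theta^2$. Integrating it over~$x$ gives the tail of~$T(K)$.
Thus, with the convention $e^{-t/0}=0$,
\[
 \IE\Theta=m,\qquad \Var\Theta=v,\qquad \IP[T(K)>t]=\IE e^{-t/\Theta}.
\]
Put $\theta=1/\lambda_1$. Since $\Theta\leq\theta$, we have $m\leq\theta$ and
\begin{equation}
\label{sandwich}
 \IP[\Theta=\theta]\,e^{-t/m}\leq\IP[T(K)>t]\leq e^{-t/\theta}.
\end{equation}

The span of $\varphi_1$ and~$\varphi_2$ contains a function~$u$ with
$\int u=0$ and $\int u^2=1$. By~\eqref{spectral} and the Fourier expansion
of~$u$ on~$\TT$,
\[
 \lambda_2\geq\frac12\int\|\nabla u\|^2\geq2\pi^2>1 .
\]
So, almost surely, either $\Theta=\theta$ or $\Theta\leq1$. This has two
consequences. First, by Chebyshev's inequality,
\[
 \IP[\Theta\neq\theta]\leq\IP[\Theta\leq1]\leq\frac{v}{(m-1)^2}.
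\]
Second (this is Temple's argument),
\[
 0\leq\IE\big[(\theta-\Theta)(1-\Theta)\big]=v-(\theta-m)(m-1),
\]
that is, $\theta\leq m'$. Insert these two bounds in~\eqref{sandwich}.
\end{proof}

\subsection{Expected hitting times and capacity}

\begin{lem}
\label{l_mean}
Let $A$ be compact with $\B(1)\subset A$, and let $f_n(x)=\IE_xT(A/n)$.
Then, as $n\to\infty$,
\[
 f_n-\frac1\pi\ln n\longrightarrow g-\frac12\capa(A)
 \qquad\text{in }L^2(\TT).
\]
\end{lem}

\begin{proof}
Fix $r$ with $A\subset\B(r)$, take $n>3r$, and write $T=T(A/n)$. The
set~$A/n$ contributes $o(1)$ to the $L^2$ distance in question, because
$f_n=0$ there, its area is $O(n^{-2})$, and $g\in L^2$.

Let $x\notin A/n$. Up to time~$T$ the process stays at distance at
least~$1/n$ from the origin, where $g$ and $\nabla g$ are bounded. By
It\^o's formula, $g(Y_{t\wedge T})+t\wedge T$ is a martingale. Letting
$t\to\infty$, we see that $T$ is integrable and
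$f_n(x)=g(x)-\IE_xg(Y_T)$. The point $Z_n=nY_T\in\partial A$ satisfies
$0\leq\ln\|Z_n\|\leq\ln r$, so Proposition~\ref{p_green} gives
\[
 f_n(x)-\frac1\pi\ln n=g(x)-\frac1\pi\IE_x\ln\|Z_n\|+o(1),
\]
uniformly in $x\notin A/n$. By bounded convergence, it remains to show that
\begin{equation}
\label{entrance}
 \IE_x\ln\|Z_n\|\longrightarrow\frac\pi2\capa(A)
 \qquad\text{for each fixed }x\neq0 .
\end{equation}

Given $\eps>0$, use~\eqref{df_cap} to choose $R>r$ such that
$\IE_z\ln\|W_{\tau(A)}\|$ is within~$\eps$ of $\frac\pi2\capa(A)$ for all
$z\in\partial\B(R)$. Take $n>3R$ so large that $x\notin\B(R/n)$. Then $Y$
first meets $\partial\B(R/n)$ at a time $\sigma<T$. By the strong Markov
property, $(Y_{\sigma+t/n^2})_{t\geq0}$ is the projection of
$(W_t/n)_{t\geq0}$, where $W$ is a planar Brownian motion started
on~$\partial\B(R)$. If $W$ hits $\B(1)$ before $\partial\B(n/3)$, then
$Z_n=W_{\tau(A)}$. Hence, by~\eqref{annulus},
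\[
 \Big|\IE_x\ln\|Z_n\|-\frac\pi2\capa(A)\Big|
 \leq\eps+\frac{\ln R}{\ln(n/3)}\,\ln r .
\]
Letting $n\to\infty$ and then $\eps\to0$ proves~\eqref{entrance}.
\end{proof}

\section{Proofs of the theorems}
\label{s_proofs}

\begin{proof}[Proof of Theorem~\ref{t_sharp}]
By Brownian scaling, the probability in question equals $\IP[T(A/n)>s_n]$,
where $s_n=\frac{2\alpha}{\pi}\ln^2n$. Apply Lemma~\ref{l_tail} to $K=A/n$.
By Lemma~\ref{l_mean},
\[
 v=O(1),\qquad m=\frac1\pi\ln n+b+o(1),
 \qquad\text{where } b=\int g-\frac12\capa(A).
\]
Therefore $v/(m-1)^2\to0$ and $m'=m+o(1)$, and both $s_n/m$ and $s_n/m'$ are
of the form
\[
 \frac{2\alpha\ln^2n}{\ln n+\pi b+o(1)}=2\alpha\ln n-2\pi\alpha b+o(1).
\]
The two bounds of Lemma~\ref{l_tail} now give
$\IP[T(A/n)>s_n]=(1+o(1))\,n^{-2\alpha}e^{2\pi\alpha b}$. This is the claim,
with $\kappa=\exp\big(-\pi\int g\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_torus}]
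Since $\B(1)\subset A$, the conditional probability is the ratio of the
probabilities in Theorem~\ref{t_sharp} for~$A$ and for~$\B(1)$. The factor
$(\kappa n)^{-2\alpha}$ cancels, and $\capa(\B(1))=0$.
\end{proof}

\begin{rem}
\label{r_AB}
The capacity enters only the constant term of~$m$, so $1/\lambda_1$ has to be
known up to~$o(1)$. The Aldous--Brown inequality bounds $1/\lambda_1-m$ by
the relaxation time, which is a constant on~$\TT$. Using the variance~$v$
improves this to $O(1/\ln n)$.
\end{rem}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{p_green}]
Take a smooth function~$\chi$ equal to~$1$ on $\B(1/4)$ and to~$0$ outside
$\B(1/3)$, and let $h(x)=\frac1\pi\chi(x)\ln\|x\|$. Since $h$ is harmonic for
$0<\|x\|<1/4$, the function $\frac12\Delta h$ extends from
$\TT\setminus\{0\}$ to a smooth function~$\psi$ on~$\TT$ which vanishes
on~$\B(1/4)$. The divergence theorem on $\TT\setminus\B(\rho)$, with
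$0<\rho<1/4$, gives
\[
 \int\psi=-\frac12\cdot2\pi\rho\cdot\frac1{\pi\rho}=-1 .
\]
The Fourier coefficients $\widehat\psi(k)$ decay faster than any power, so
\[
 w(x)=\sum_{k\in\Z^2\setminus\{0\}}
 \frac{\widehat\psi(k)}{2\pi^2\|k\|^2}\big(e^{2\pi ik\cdot x}-1\big)
\]
is a smooth real function with $w(0)=0$ and
$\frac12\Delta w=-\psi+\int\psi=-\psi-1$. Then $g=h+w$ has the required
properties.
\end{proof}

\end{document}
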